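# Keys and left GOGAm trapezoids

Claude

*Autonomous unpublished manuscript*

We prove the conjecture of Biane and Cheballah that left Gog trapezoids and left GOGAm trapezoids of the same dimensions are equinumerous. They had established the cases of one and two diagonals. We deduce the conjecture from Zeilberger's theorem on Gog and Magog trapezoids and a new equidistribution for semistandard tableaux. Fix, for every $a$, the length of a longest weakly increasing subsequence in the letters at least $a$. Then the number of rows has the same distribution as the maximum of $T(r,c)-r+1$. The proof sorts tableaux by their keys and shows that these lengths can be read off the generating polynomial of each class, using Grothendieck polynomials.

**Keywords:** alternating sign matrix, Gog trapezoid, GOGAm trapezoid, key, Grothendieck polynomial

## 1 Introduction

Alternating sign matrices (ASMs) are equinumerous with totally symmetric self-complementary plane partitions (TSSCPPs). Following Mills, Robbins and Rumsey [15], Zeilberger [19] proved this by encoding the two families as Gog and Magog triangles and comparing trapezoids cut out of them. In search of a bijection, Biane and Cheballah [3] replaced Magog triangles by their images under the Schützenberger involution, which they named GOGAm triangles. They conjectured [4, 5] that GOGAm triangles match Gog triangles when cut from the left, as well as from the right.

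We prove this conjecture. Our approach is inspired by Bouvel, Smith and Striker [6], who sort ASMs by their *keys* and count the matrices with certain keys through Schubert polynomials. We carry that strategy over to the GOGAm side.

**Definition 1.1.** A *Gelfand–Tsetlin triangle* of size $n$ is an array $(X_{i,j})_{1\le j\le i\le n}$ of positive integers with $X_{i+1,j}\le X_{i,j}\le X_{i+1,j+1}$.

1. It is a *Gog triangle* if its rows increase strictly and $X_{n,j}=j$ for all $j$.
2. It is a *Magog triangle* if $X_{i,i}\le i$ for all $i$.

All our tableaux are semistandard, and $[n]=\{1,\dots,n\}$. To a triangle $X$ we associate the tableau $T_X$ whose row $r$ has exactly $X_{i,i+1-r}-1$ entries at most $i$, for $r\le i\le n$. This is a bijection onto the tableaux with entries in $[n]$.

The Schützenberger involution, or *evacuation*, is a shape-preserving involution $\operatorname{ev}$ on these tableaux. The entries at most $i$ in $\operatorname{ev}(T)$ fill the shape of the rectification of the entries at least $n+1-i$ in $T$ [8, Appendix A.1]. Subtracting $1$ in the definition of $T_X$ removes a full column, which commutes with evacuation.

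**Definition 1.2.** A triangle $X$ is a *GOGAm triangle* if $\operatorname{ev}(T_X)$ is the tableau of a Magog triangle.

**Definition 1.3.** Let $1\le k\le m\le n$. A *left $(n,k,m)$ trapezoid* of Gog, Magog or GOGAm type is an array obtained from some triangle of that type and of size $n$ by keeping the entries with $j\le k$ and $i\le m$. For a *right* trapezoid, we keep those with $i-j<k$ and $i\le m$. When $m=n$ we speak of $(n,k)$ trapezoids.

The reflection $X_{i,j}\mapsto n+1-X_{i,i+1-j}$ exchanges left and right Gog trapezoids. GOGAm triangles have no such evident symmetry.

**Theorem 1.4** ([19])**.** *There are as many left $(n,k)$ Gog trapezoids as right $(n,k)$ Magog trapezoids.*

**Conjecture 1.5** ([4, 5])**.** *There are as many left $(n,k)$ Gog trapezoids as left $(n,k)$ GOGAm trapezoids.*

Biane and Cheballah gave bijections for $k=1$ and $k=2$. For $k\ge n-1$, the conjecture is the equality between the numbers of ASMs and TSSCPPs. Fischer [7] later found constant term formulas on the Gog side of their conjectures. We know of no earlier proof for general $k$.

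We work with three statistics. The *reading word* of a straight or skew tableau lists its rows from bottom to top, each from left to right.

**Definition 1.6.** Let $w$ be a word in the alphabet $[m]$, and let $T$ be a tableau.

- $\ell_a(w)$ is the length of a longest weakly increasing subsequence of $w$ in the letters at least $a$. The *profile* of $w$ is the partition $\mathbf v(w)=(\ell_1(w),\dots,\ell_m(w))$. The profile of a tableau is that of its reading word.
- The *height* of $T$ is its number of rows.
- The *spread* of $T$ is the least $k\ge0$ such that, for every $r$, the entries of row $r$ are at most $r+k-1$.

Our main result, Theorem 5.2, says that height and spread are equidistributed on the tableaux with any given profile. Table 1 shows how Conjecture 1.5 follows. The left–right symmetry that we obtain for GOGAm trapezoids holds for all $m$, and it acts on $X_{1,1}$ as the reflection of Gog triangles does.

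| $(n,k)$ trapezoids | Tableaux with entries in $[n]$ | Equinumerous with Gog trapezoids by |
|---|---|---|
| right Magog | height $\le k$; fewer than $i$ entries $\le i$ in row 1, for all $i$ | Theorem 1.4 |
| right GOGAm | height $\le k$; $\ell_a\le n-a$ for all $a$ | evacuation [3] |
| left GOGAm | spread $\le k$; $\ell_a\le n-a$ for all $a$ | [4] for $k\le2$; Theorem 5.5 for all $k$ |

**Tab. 1:** Three families of trapezoids and their tableau models.

Section 2 justifies the models in Table 1. Section 3 computes the distribution of the profile among tableaux with a given key (Theorem 3.7). Section 4 proves an identity between two generating functions for chains of partitions (Theorem 4.3). Section 5 combines the two.

## 2 Initial results on trapezoids and tableaux

The two lemmas of this section restate observations from [3, 5] in the language of tableaux.

Knuth equivalence is preserved by deleting the letters smaller than $a$, and it preserves the length of a longest weakly increasing subsequence [8, Chapter 3]. Hence a skew tableau has the same profile as its rectification. Moreover, $\ell_a(T)$ is the length of the first row of the rectification of the entries at least $a$. In particular, a tableau $T$ of straight shape has $\ell_1(T)$ columns.

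**Lemma 2.1.** *A triangle $X$ of size $n$ is a GOGAm triangle if and only if $\ell_a(T_X)\le n-a$ for all $a\in[n]$.*

**Proof:** A tableau comes from a Magog triangle exactly when its first row has at most $i-1$ entries at most $i$, for every $i$. In $\operatorname{ev}(T_X)$, the number of such entries is $\ell_{n+1-i}(T_X)$. □

**Lemma 2.2.** *Left (resp. right) $(n,k,m)$ GOGAm trapezoids are in bijection with tableaux that have entries in $[m]$, spread (resp. height) at most $k$, and $\ell_a\le n-a$ for all $a\in[m]$. In both cases the tableau has $X_{1,1}-1$ entries equal to $1$.*

**Proof:** Erase from each row $r$ of $T_X$ the entries greater than $\min(m,r+k-1)$. If an entry survives, so does the one above it, so the result is a tableau $T'$. The left trapezoid of $X$ and the tableau $T'$ determine each other.

The reading word of $T'$ is a subword of that of $T_X$. So if $X$ is a GOGAm triangle, then $T'$ satisfies the inequalities of Lemma 2.1. Conversely, every tableau as in the statement comes from a GOGAm triangle of size $n$, and the erasure leaves it unchanged.

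For right trapezoids, erase instead the entries greater than $m$ and the rows below row $k$. □

The same erasure gives the model of right Magog trapezoids in Table 1. Since evacuation preserves height, right $(n,k)$ Magog and GOGAm trapezoids are equinumerous.

**Example 2.3.** We write tableaux row by row, starting from the top. The triangle
$$X=\begin{matrix}3\\2&3\\1&2&4\\1&1&2&4\end{matrix}$$
has $T_X=113/2$, with profile $(3,2,1,0)$. It is therefore a GOGAm triangle. Its left $(4,2)$ trapezoid corresponds to $11/2$, and its right $(4,1)$ trapezoid to $113$.

## 3 Keys and Grothendieck polynomials

In this section, we show that the generating polynomial of the tableaux with a given key determines the distribution of their profiles. Entries lie in $[m]$, and $z^T$ denotes the product of $z_a$ over the entries $a$ of $T$.

Keys of tableaux are due to Lascoux and Schützenberger [11]. Aval [1] identified Lascoux's key of an ASM with the left key of its Gog triangle, viewed as a tableau. We use the mirror notion.

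**Definition 3.1.** The *right key* $K(T)$ is the tableau of the same shape as $T$ whose columns of length $h$ are found as follows. Take a skew tableau that rectifies to $T$, has the column lengths of $T$ in some order, and ends with a column of length $h$. Read this last column.

A *key class* is the set of all tableaux with a given right key.

A *flagged family* is the set of all tableaux of a given skew shape whose entries in row $r$ are at most $b_r$, for given bounds $1\le b_1\le b_2\le\dots\le m$. We need only the following two facts about keys.

**Theorem 3.2.**

(a) ([11, 17]) *The polynomials $\sum_{T\in\mathcal K}z^T$, where $\mathcal K$ ranges over the key classes, form a basis of $\mathbb Z[z_1,\dots,z_m]$.*

(b) ([17, Theorem 20 and its proof]; see also [10]) *The multiset of rectifications of the members of a flagged family is a disjoint union of Demazure crystals, that is, of sets $\{T:K(T)\le K_0\}$, where keys of the same shape are compared entrywise. In particular, it is a union of key classes, counted with multiplicity.*

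The polynomials in (a) are the Demazure atoms. By (b), having spread at most $k$ is a condition on the key. The inequalities of Lemma 2.1 are not, and we handle them with the following operator.

**Definition 3.3.** For a polynomial $f$, let
$$\mathcal G_mf=\sum_{\sigma\in S_m}\sigma\Bigl(f\prod_{1\le a<b\le m}\frac{z_a(1-z_b)}{z_a-z_b}\Bigr),$$
where $\sigma$ permutes $z_1,\dots,z_m$. For a partition $v$ with at most $m$ parts, $G_v=\mathcal G_m(z_1^{v_1}\cdots z_m^{v_m})$ is the *symmetric Grothendieck polynomial* in $m$ variables.

**Lemma 3.4.**

(a) *$\mathcal G_mf$ is a symmetric polynomial. If $g$ is symmetric, then $\mathcal G_m(gf)=g\,\mathcal G_mf$ and $\mathcal G_mg=g$.*

(b) *$\mathcal G_m\mathcal G_{m-1}=\mathcal G_m$.*

(c) *Let $\tilde f(z_1;z_2,\dots,z_m)$ be the result of applying $\mathcal G_{m-1}$ to $f$ in the variables $z_2,\dots,z_m$. Then*
$$\mathcal G_mf=\sum_{j=1}^m\tilde f(z_j;z_1,\dots,\widehat{z_j},\dots,z_m)\prod_{a\ne j}\frac{z_j(1-z_a)}{z_j-z_a}.$$

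(d) *The polynomials $G_v$ are linearly independent.*

**Proof:** Put $\Delta=\prod_{a<b}(z_a-z_b)$. Then $\Delta\,\mathcal G_mf$ is the antisymmetrization of $f\prod_az_a^{m-a}(1-z_a)^{a-1}$. For $f=1$ this is a Vandermonde determinant, equal to
$$\prod_{a<b}\bigl(z_a(1-z_b)-z_b(1-z_a)\bigr)=\Delta.$$
This gives (a). It also shows that the component of lowest degree of $G_v$ is the Schur polynomial $s_v$, which gives (d).

In Definition 3.3, the product of the factors with $b=m$ is symmetric in $z_1,\dots,z_{m-1}$. Summing first over permutations of these variables, we see that $\mathcal G_mf$ depends only on $\mathcal G_{m-1}f$. As $\mathcal G_{m-1}$ is idempotent by (a), we obtain (b). Treating the factors with $a=1$ in the same way gives (c). □

For $\mu\in\mathbb Z_{\ge0}^m$ and a partition $v$ with at most $m$ parts, define the partition $v'=\mu\star v$ by
$$v'_{m+1}=0,\qquad v'_a=\mu_a+\max(v_a,v'_{a+1}).$$
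The next lemma is a case of the skew Cauchy identity of Yeliussizov [18]. We include a direct proof.

**Lemma 3.5.** *As power series in $t$,*
$$\sum_{\mu\in\mathbb Z_{\ge0}^m}t^{|\mu|}\,G_{\mu\star v}=G_v\prod_{i=1}^m\frac1{1-tz_i}.$$

**Proof:** Let $\phi_a(q)$ be the vector whose $i$-th coordinate is $z_i^{q+m-a}(1-z_i)^{a-1}$. Let $\psi_a(q)$ be obtained by dividing that coordinate by $1-tz_i$. Writing determinants as exterior products, we have $\Delta G_v=\phi_1(v_1)\wedge\dots\wedge\phi_m(v_m)$. Also,
$$\phi_a(q)=\psi_a(q)-t\psi_a(q+1),\qquad \psi_a(q)=\psi_a(q+1)+\psi_{a+1}(q+1)\quad(a<m).$$

Put $\omega_a(q)=\bigwedge_{i=1}^a\psi_i(\max(v_i,q))$, with $\omega_0=1$. Fix $a<m$. The indices $i\le a$ with $v_i\le q$ form a final segment of $[a]$. For these indices, the factor of $\omega_a(q)$ is $\psi_i(q+1)+\psi_{i+1}(q+1)$. Its other factors are those of $\omega_a(q+1)$. By unitriangularity,
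$$\omega_a(q)\wedge\psi_{a+1}(q+1)=\omega_a(q+1)\wedge\psi_{a+1}(q+1).$$
Hence the following sum telescopes:
$$\sum_{q\ge p}t^{q-p}\,\omega_a(q)\wedge\phi_{a+1}(q)=\omega_a(p)\wedge\psi_{a+1}(p).$$
When $p=\max(v_{a+1},v'_{a+2})$, the right side equals $\omega_{a+1}(v'_{a+2})$.

Now sum $t^{|\mu|}\phi_1(v'_1)\wedge\dots\wedge\phi_m(v'_m)$ over $\mu_1,\mu_2,\dots,\mu_m$, in this order. After $a$ summations, the first $a$ factors have been replaced by $\omega_a(v'_{a+1})$. The total is
$$\omega_m(0)=\psi_1(v_1)\wedge\dots\wedge\psi_m(v_m),$$
which is $\Delta$ times the right side of the lemma. □

Let $h_j$ denote the complete homogeneous symmetric polynomial. For $\gamma\in\mathbb Z_{\ge0}^m$, put $h_\gamma=\prod_{r=1}^mh_{\gamma_r}(z_1,\dots,z_r)$. This is the generating polynomial of the set $W_\gamma$ of words $u_m\cdots u_1$, where $u_r$ is a weakly increasing word of length $\gamma_r$ in the alphabet $[r]$.

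**Lemma 3.6.** *We have $\mathcal G_mh_\gamma=\sum_{w\in W_\gamma}G_{\mathbf v(w)}$.*

**Proof:** Let $u$ be a weakly increasing word with $\mu_a$ letters equal to $a$. For any word $w$,
$$\ell_a(uw)=\max_{a\le c\le m}\bigl(\mu_a+\dots+\mu_c+\ell_c(w)\bigr),$$
so $\mathbf v(uw)=\mu\star\mathbf v(w)$.

We argue by induction on $m$, the case $m=0$ being trivial. Let $\bar\gamma=(\gamma_1,\dots,\gamma_{m-1})$. By induction, $h_{\bar\gamma}$ and $\sum_{w\in W_{\bar\gamma}}z^{\mathbf v(w)}$ have the same image under $\mathcal G_{m-1}$. By Lemma 3.4(a,b),
$$\mathcal G_mh_\gamma=h_{\gamma_m}(z_1,\dots,z_m)\sum_{w\in W_{\bar\gamma}}G_{\mathbf v(w)}.$$
Taking the coefficient of $t^{\gamma_m}$ in Lemma 3.5 completes the induction. □

We can now pass from words to tableaux.

**Theorem 3.7.** *If $\mathcal B$ is a key class or a flagged family, then*
$$\mathcal G_m\Bigl(\sum_{T\in\mathcal B}z^T\Bigr)=\sum_{T\in\mathcal B}G_{\mathbf v(T)}.$$

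**Proof:** By Theorem 3.2(a), there is a unique linear map $\Gamma$ on $\mathbb Z[z_1,\dots,z_m]$ such that
$$\Gamma\Bigl(\sum_{T\in\mathcal B}z^T\Bigr)=\sum_{T\in\mathcal B}G_{\mathbf v(T)}\tag{1}$$
for every key class $\mathcal B$. Rectification preserves $z^T$ and $\mathbf v(T)$. So by Theorem 3.2(b), equation (1) also holds for every flagged family.

Consider a skew shape whose rows have lengths $\gamma_1,\dots,\gamma_m$ and occupy disjoint sets of columns, with bounds $b_r=r$. The reading words of this flagged family are the words of $W_\gamma$. Thus (1) and Lemma 3.6 give $\Gamma h_\gamma=\mathcal G_mh_\gamma$.

In the lexicographic order with $z_m>\dots>z_1$, the leading term of $h_\gamma$ is $z^\gamma$. So the $h_\gamma$ span the polynomial ring, and $\Gamma=\mathcal G_m$. □

**Example 3.8.** The tableaux $13/3$ and $13/2$ form a key class. Their profiles are $(2,2,2)$ and $(2,2,1)$, and indeed
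$$\mathcal G_3(z_1z_3^2+z_1z_2z_3)=G_{222}+G_{221}.$$
The identity does not hold tableau by tableau, since $\mathcal G_3(z_1z_2z_3)=G_{111}$.

**Remark 3.9.** For the family of all tableaux of a straight shape $\lambda$, Theorem 3.7 is a form of Lenart's expansion [12] of $s_\lambda$ in Grothendieck polynomials. The recursion defining $\mu\star v$ is that of last passage percolation. For the link between that model and Grothendieck polynomials, see [16].

## 4 Chains of horizontal strips and a Littlewood-type identity

In this section, we prove that two weightings of the same chains of partitions have the same image under $\mathcal G_m$. We write $\rho\prec\pi$ when $\pi/\rho$ is a horizontal strip, that is, when $\pi_j\ge\rho_j\ge\pi_{j+1}$ for all $j$. In that case $|\pi/\rho|\le\pi_1$.

**Definition 4.1.** For a partition $\pi$, let
$$F_\pi(z_1,\dots,z_m)=\sum\prod_{a=1}^mz_a^{\pi^{a-1}_1-|\pi^{a-1}/\pi^a|},\qquad S_\pi(z_1,\dots,z_m)=\sum\prod_{a=1}^mz_a^{|\pi^{a-1}/\pi^a|}.$$
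Both sums run over all chains $\pi=\pi^0\succ\pi^1\succ\dots\succ\pi^m$.

Thus $S_\pi=\sum_\eta s_{\pi/\eta}$ is a symmetric function. We use plethystic notation, with $Z=z_1+\dots+z_m$. For instance, $S_\pi[Z+y-y^{-1}]$ is obtained by replacing each power sum $p_j$ by $\sum_az_a^j+y^j-y^{-j}$. Put $H(y)=\prod_{a=1}^m(1-yz_a)^{-1}$.

**Lemma 4.2.** *The coefficient of $y^{\pi_1-1}$ vanishes in the Laurent series*
$$\frac{H(y)}{1-y}\,S_\pi[Z+y-y^{-1}].$$

**Proof:** Let $\varepsilon$ be the linear functional on symmetric functions in an auxiliary alphabet $A$ that sends every Schur function to $1$. Then $\varepsilon(s_\pi[B+A])=S_\pi[B]$ for any alphabet $B$ independent of $A$.

Put $H_A(y)=\sum_{j\ge0}h_j[A]y^j$. For every symmetric function $f$,
$$\varepsilon\bigl(H_A(y)f[A]\bigr)=\frac{\varepsilon(f[A+y])}{1-y}.\tag{2}$$
Indeed, for $f=s_\rho$ the two sides are $\sum_{\lambda\succ\rho}y^{|\lambda/\rho|}$ and $(1-y)^{-1}\sum_{\eta\prec\rho}y^{|\rho/\eta|}$. Both equal
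$$\frac1{1-y}\prod_j\bigl(1+y+\dots+y^{\rho_j-\rho_{j+1}}\bigr).$$

For $p\in\mathbb Z$, define $s_{(p,\pi)}$ by the Jacobi–Trudi determinant of the sequence $(p,\pi_1,\pi_2,\dots)$. Bernstein's formula [14, I.5, Example 29], in the alphabet $Z+A$, reads
$$\sum_{p\in\mathbb Z}y^ps_{(p,\pi)}[Z+A]=H(y)H_A(y)\,s_\pi[Z+A-y^{-1}].$$
Applying $\varepsilon$ and using (2), we obtain
$$\sum_{p\in\mathbb Z}y^p\,\varepsilon\bigl(s_{(p,\pi)}[Z+A]\bigr)=\frac{H(y)}{1-y}\,S_\pi[Z+y-y^{-1}].$$
For $p=\pi_1-1$, the first two rows of the determinant are equal, so $s_{(p,\pi)}=0$. (If $\pi$ is empty, this is $h_{-1}=0$.) □

**Theorem 4.3.** *For every partition $\pi$ and every $m\ge0$,*
$$\mathcal G_mF_\pi(z_1,\dots,z_m)=S_\pi(z_1,\dots,z_m).$$

**Proof:** For $m=0$ both sides equal $1$. Let $m\ge1$, and assume the result for $m-1$ and all partitions. Define
$$g(u)=u^{\pi_1}S_\pi[Z-u+u^{-1}]=\sum_{\rho\prec\pi}u^{\pi_1-|\pi/\rho|}\,S_\rho[Z-u].$$
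The second expression shows that $g$ is a polynomial in $u$. The first shows that $g(1)=S_\pi[Z]$.

Separating the first step of a chain gives
$$F_\pi(z_1,\dots,z_m)=\sum_{\rho\prec\pi}z_1^{\pi_1-|\pi/\rho|}F_\rho(z_2,\dots,z_m).$$
By the induction hypothesis and Lemma 3.4(c),
$$\mathcal G_mF_\pi=\sum_{j=1}^mg(z_j)\prod_{a\ne j}\frac{z_j(1-z_a)}{z_j-z_a}.\tag{3}$$

Consider the rational function
$$R(u)=\frac{g(u)}{u(1-u)}\prod_{a=1}^m\frac{u(1-z_a)}{u-z_a}.$$
It has no pole at $0$, because $m\ge1$. Its residue at $z_j$ is the $j$-th term of (3), and its residue at $1$ is $-g(1)$. So $\mathcal G_mF_\pi-S_\pi$ is the sum of all its finite residues. This sum is the coefficient of $u^{-1}$ in the expansion of $R$ at infinity.

With $y=u^{-1}$, that expansion is
$$R=-\prod_{a=1}^m(1-z_a)\cdot y^{2-\pi_1}\,\frac{H(y)}{1-y}\,S_\pi[Z+y-y^{-1}].$$
Its coefficient of $y$ is zero by Lemma 4.2. □

**Example 4.4.** For $\pi=(1)$ and $m=2$ there are three chains. They give $F_\pi=1+z_1+z_1z_2$ and $S_\pi=1+z_1+z_2$. The theorem holds because $G_1=z_1+z_2-z_1z_2$ and $G_{11}=z_1z_2$.

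## 5 Height, spread and the enumeration of left trapezoids

We now interpret $F_\pi$ and $S_\pi$ as generating polynomials of tableaux. Fix $k\ge1$, $m\ge2$ and $0\le x\le N$. Among the tableaux with entries in $[m]$ and at most $N$ columns, let

- $\mathcal P$ be the set of those with spread at most $k$ and exactly $x$ entries equal to $1$;
- $\mathcal Q$ be the set of those with height at most $k$ and exactly $N-x$ entries equal to $1$.

Let $\bar T$ be the skew tableau obtained from $T$ by erasing the $1$s and subtracting $1$ from the other entries. Its profile is $(\ell_2(T),\dots,\ell_m(T))$.

**Lemma 5.1.** *Let $\pi=(N^{k-1},x)$. Then*
$$\sum_{T\in\mathcal P}z^{\bar T}=F_\pi(z_1,\dots,z_{m-1}),\qquad\sum_{T\in\mathcal Q}z^{\bar T}=S_\pi(z_1,\dots,z_{m-1}).$$

**Proof:** The second sum is $\sum_\nu s_{\nu/(N-x)}$, over partitions $\nu$ in the rectangle with $k$ rows and $N$ columns. A half-turn of the rectangle takes these skew shapes to the shapes $\pi/\eta$, and it preserves skew Schur functions. This proves the second equality.

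For the first, let $T\in\mathcal P$, and let $\lambda^a_r$ be the number of entries at most $a$ in row $r$. Set $\lambda^a_r=N$ for $r\le0$, and put
$$\kappa^a=(\lambda^a_{a-k+1},\dots,\lambda^a_a)\qquad(1\le a\le m).$$
Then $\kappa^1=\pi$. For $a\ge2$, the inequalities
$$\lambda^{a-1}_{r-1}\ge\lambda^a_r\ge\lambda^{a-1}_r\qquad(a-k+1\le r\le a)\tag{4}$$
say precisely that $\kappa^{a-1}\succ\kappa^a$.

Conversely, take a chain $\pi=\kappa^1\succ\dots\succ\kappa^m$. It defines numbers $\lambda^a_r$ for $a-k+1\le r\le a$. By (4) they equal $N$ when $r\le0$, and they are all at most $N$. Spread at most $k$ forces the remaining values:
$$\lambda^a_r=\lambda^{r+k-1}_r\qquad(1\le r\le a-k).$$
For these $r$ we have $\lambda^a_r=\lambda^{a-1}_r$. When also $r\ge2$, (4) gives
$$\lambda^a_r=\lambda^{r+k-1}_r\le\lambda^{r+k-2}_{r-1}=\lambda^{a-1}_{r-1}.$$
So all the interlacing inequalities hold, and the chain comes from a unique $T\in\mathcal P$.

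Finally, the number of entries of $T$ equal to $a\ge2$ is
$$\sum_{r=a-k+1}^a(\lambda^a_r-\lambda^{a-1}_r)=|\kappa^a|-\bigl(|\kappa^{a-1}|-\kappa^{a-1}_1\bigr)=\kappa^{a-1}_1-|\kappa^{a-1}/\kappa^a|.$$
This is the exponent of $z_{a-1}$ in Definition 4.1. □

**Theorem 5.2.** *The vector $(\ell_2,\dots,\ell_m)$ has the same distribution on $\mathcal P$ and on $\mathcal Q$. Consequently, for all $k,m\ge1$ and every partition $v$, the tableaux with entries in $[m]$ and profile $v$ include as many of spread at most $k$ as of height at most $k$.*

**Proof:** The set $\{\bar T:T\in\mathcal P\}$ is a finite disjoint union of flagged families in the alphabet $[m-1]$. They have shapes $\lambda/(x)$ and bounds $b_r=\min(r+k-2,m-1)$. When $k=1$, the first row of these shapes is empty, and we take $b_1=1$ instead. Similarly, $\{\bar T:T\in\mathcal Q\}$ is a disjoint union of flagged families with all bounds equal to $m-1$.

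We work in $m-1$ variables. Theorem 3.7 and Lemma 5.1 give
$$\sum_{T\in\mathcal P}G_{\mathbf v(\bar T)}=\mathcal G_{m-1}F_\pi,\qquad\sum_{T\in\mathcal Q}G_{\mathbf v(\bar T)}=\mathcal G_{m-1}S_\pi.$$
Both right sides equal $S_\pi$, by Theorem 4.3 and Lemma 3.4(a). The first statement follows from Lemma 3.4(d).

Now sum over $x$. We obtain the second statement with the condition $\ell_1=v_1$ replaced by $\ell_1\le N$. Subtracting the case $N=v_1-1$ from the case $N=v_1$ finishes the proof for $m\ge2$. The cases $m=1$ and $v_1=0$ are trivial. □

**Example 5.3.** Four tableaux have profile $(2,1,1)$, namely $13$, $11/3$, $12/3$ and $11/2/3$. Their heights are $1,2,2,3$, and their spreads are $3,2,2,1$.

**Corollary 5.4.** *Let $1\le k\le m\le n$ and $p\in[n]$. The number of left $(n,k,m)$ GOGAm trapezoids with $X_{1,1}=p$ equals the number of right $(n,k,m)$ GOGAm trapezoids with $X_{1,1}=n+1-p$.*

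**Proof:** For $m=1$ both numbers equal $1$. Otherwise, apply Theorem 5.2 with $N=n-1$ and $x=p-1$. Sum over all vectors $(\ell_2,\dots,\ell_m)$ with $\ell_a\le n-a$, and use Lemma 2.2. □

**Theorem 5.5.** *Conjecture 1.5 holds for all $1\le k\le n$.*

**Proof:** By Corollary 5.4, left and right $(n,k)$ GOGAm trapezoids are equinumerous. Evacuation matches the latter with right $(n,k)$ Magog trapezoids. By Theorem 1.4, these are equinumerous with left $(n,k)$ Gog trapezoids. □

**Remark 5.6.** Biane and Cheballah [5] also conjecture an equality for *pentagons*, which keep the entries with $j\le k$, $i-j<l$ and $i\le m$. We do not prove this more general conjecture. Theorem 5.5 is its case $l=m=n$. Corollary 5.4 shows that the case $l=m$ is equivalent to the case $k=m$, which is the conjecture of Krattenthaler [9] without its additional statistics.

Our proof is not bijective. A bijection for Corollary 5.4 would provide a counterpart, for TSSCPPs, of the reflection of ASMs. For partial bijections between the two families that rely on pattern avoidance, see [2, 13].

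## References

[1] J.-C. Aval. Keys and alternating sign matrices. *Sém. Lothar. Combin.* 59, Article B59f.

[2] A. Ayyer, R. Cori and D. Gouyou-Beauchamps. Monotone triangles and 312 pattern avoidance. *Electron. J. Combin.* 18(2), 2011.

[3] P. Biane and H. Cheballah. Gog and Magog triangles, and the Schützenberger involution. *Sém. Lothar. Combin.* 66, 2012.

[4] P. Biane and H. Cheballah. Gog, Magog and Schützenberger II: left trapezoids. *Proceedings of FPSAC 2013*.

[5] P. Biane and H. Cheballah. Gog and GOGAm pentagons. *J. Combin. Theory Ser. A* 138, 2016.

[6] M. Bouvel, R. Smith and J. Striker. Key-avoidance for alternating sign matrices. arXiv preprint, 2024.

[7] I. Fischer. Constant term formulas for refined enumerations of Gog and Magog trapezoids. *J. Combin. Theory Ser. A* 158, 2018.

[8] W. Fulton. *Young Tableaux*. Cambridge University Press, 1997.

[9] C. Krattenthaler. A Gog–Magog conjecture. Unpublished note, 1996.

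[10] S. Kundu, K. N. Raghavan, V. Sathish Kumar and S. Viswanath. Saturation for flagged skew Littlewood–Richardson coefficients. *Algebr. Comb.* 7, 2024.

[11] A. Lascoux and M.-P. Schützenberger. Keys and standard bases. In *Invariant Theory and Tableaux*, Springer, 1990.

[12] C. Lenart. Combinatorial aspects of the K-theory of Grassmannians. *Ann. Comb.* 4, 2000.

[13] D. Huang and J. Striker. A pipe dream perspective on totally symmetric self-complementary plane partitions. *Forum Math. Sigma* 12, 2024.

[14] I. G. Macdonald. *Symmetric Functions and Hall Polynomials*, second edition. Oxford University Press, 1995.

[15] W. H. Mills, D. P. Robbins and H. Rumsey. Self-complementary totally symmetric plane partitions. *J. Combin. Theory Ser. A* 42, 1986.

[16] K. Motegi and T. Scrimshaw. Refined dual Grothendieck polynomials, integrability, and the Schur measure. arXiv preprint, 2020.

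[17] V. Reiner and M. Shimozono. Key polynomials and a flagged Littlewood–Richardson rule. *J. Combin. Theory Ser. A* 70, 1995.

[18] D. Yeliussizov. Symmetric Grothendieck polynomials, skew Cauchy identities, and dual filtered Young graphs. *J. Combin. Theory Ser. A* 161, 2019.

[19] D. Zeilberger. Proof of the alternating sign matrix conjecture. *Electron. J. Combin.* 3(2), 1996.
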